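# The cop number of preferential attachment models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the game of cops and robber on affine preferential attachment graphs with $m\ge2$ edges per vertex. We prove that the cop number is $n^{\alpha+o(1)}$ with high probability, and we identify $\alpha$ for every admissible fitness parameter. For the Barabási–Albert model, $\alpha=1/3$.

The exponent always lies below the value $1/2$ of Meyniel's conjecture. It is discontinuous at degree exponent $\tau=3$, where its left limit is $1/(2\mathrm e+1)$, and it is not monotone for $\tau\in(2,3)$.

The proof combines two deterministic strategies, one for each player, with path estimates obtained from the Pólya urn representation of the graph.

## 1. Introduction

### 1.1 Real-world networks and pursuit games

Many large networks have short distances and a few vertices of very high degree. The preferential attachment model of Barabási and Albert [3] produces both features from a simple growth rule. It is therefore a standard setting in which to ask how hubs affect a process on a network.

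We ask this for the game of cops and robber [20, 23], which Bonato, Prałat and Wang [7] studied as a model of network security. Meyniel's conjecture (see [14]) states that $O(\sqrt n)$ cops suffice on every connected graph with $n$ vertices. For sparse binomial random graphs the square root is essentially the right order [5, 21]. Hubs help both players: they give the cops shortcuts, and they give the robber many exits.

**Main results and innovation of this paper.** We determine the outcome of this competition, at the level of exponents, for all affine preferential attachment models with fixed out-degree $m\ge2$. The cops do best by waiting at the oldest vertices. Their number is then set by comparing the time needed to travel from these vertices with the number of places the robber can reach in that time. A matching robber strategy shows that no other use of the cops is polynomially better.

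### 1.2 The models

Fix $m\ge2$ and $\delta>-m$. Start with vertices $1$ and $2$, joined by $m$ edges. Each vertex $j\ge3$ attaches $m$ edges, one at a time, and degrees are updated after each edge.

**Model without loops.** Each edge of $j$ goes to $i<j$ with probability proportional to the current degree of $i$ plus $\delta$.

**Model with loops.** The $\ell$th edge of $j$ may also go to $j$ itself, with weight equal to the current degree of $j$ plus $1+\ell\delta/m$. For $\delta=0$ this is the rule of Bollobás and Riordan [6].

We write $G_n$ for either graph on $[n]=\{1,\dots,n\}$, and we call smaller vertices *older*. The degree exponent is $\tau=3+\delta/m$. We put
$$\gamma=\frac1{\tau-1}=\frac m{2m+\delta}.$$

### 1.3 The game and the cop number

The cops choose their vertices, and then the robber chooses his. In each round, every cop stays or moves along an edge, and then the robber does the same. Several cops may share a vertex, and both players see everything. The cops win if one of them ever shares a vertex with the robber. The *cop number* $\operatorname{cop}(G)$ is the least number of cops that have a winning strategy [1].

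### 1.4 Definition of the exponent

For $\delta>0$ and $s\in(\gamma,1-\gamma)$, let $\nu(s)$ be the largest eigenvalue of
$$\mathbf M(s)=\frac1{2m+\delta}\begin{pmatrix}\dfrac{m(m+\delta)}{1-\gamma-s}&\dfrac{(m+\delta)(m+\delta+1)}{1-\gamma-s}\\[3mm]\dfrac{m(m-1)}{s-\gamma}&\dfrac{m(m+\delta)}{s-\gamma}\end{pmatrix}.$$
The trace and determinant are positive multiples of $1/((s-\gamma)(1-\gamma-s))$. It follows that $\nu$ is smooth, symmetric about $1/2$, and tends to infinity at both ends. Its minimum is
$$\nu(1/2)=\frac2\delta\Big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\Big)>1.$$
Define
$$\theta=\begin{cases}\dfrac{3-\tau}{\tau-1}\,\max_{J\in\mathbb N}J(\tau-2)^J&\text{for }\tau\in(2,3),\\[3mm]\dfrac12&\text{for }\tau=3,\\[3mm]\displaystyle\max_{1/2\le s<1-\gamma}\frac{s\log\nu(1/2)}{\log\nu(s)}&\text{for }\tau>3,\end{cases}\qquad\qquad\alpha=\frac\theta{1+\theta}.\tag{1.1}$$
We often use the identity $\theta(1-\alpha)=\alpha$.

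### 1.5 Main result and discussion

**Theorem 1.1 (Cop number of preferential attachment models).** *Let $m\ge2$ and $\delta>-m$. In both models, as $n\to\infty$,*
$$\frac{\log\operatorname{cop}(G_n)}{\log n}\xrightarrow{\ \mathbb P\ }\alpha.$$
*In particular, the Barabási–Albert graph ($\delta=0$) has cop number $n^{1/3+o(1)}$ with high probability.*

**Observations.**

1. For $\tau>3$ we have $1/2<\theta<1-\gamma$. Hence $\alpha\in(1/3,1/2)$, and $\alpha\to1/3$ as $\tau\downarrow3$.
2. As $\tau\uparrow3$ we have $\theta\to1/(2\mathrm e)$. The exponent therefore jumps from $1/(2\mathrm e+1)\approx0.155$ to $1/3$ at $\tau=3$.
3. For $\tau<3$ the exponent depends only on $\tau$, and it has a kink at each $\tau=3-1/(J+1)$. It has a local maximum at $\tau=1+\sqrt2$, so heavier tails do not always help the cops.
4. In all cases $\alpha<1/2$, so Meyniel's bound holds for $G_n$ with a polynomial margin.

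**Idea of proof of Theorem 1.1.** Station cops at the $K$ oldest vertices. In the time that they need to reach the robber's part of the graph, he can reach about $(n/K)^\theta$ vertices. The two quantities balance at $K=n^\alpha$. The proof has two parts:

- **Routing:** every set of slightly fewer than $K$ targets can be reached in time from distinct stations.
- **Escape:** the robber has a system of routes far from the stations, and each cop endangers only logarithmically many of his first choices.

**Relation to the literature.** To our knowledge, the cop number exponent was not known for any preferential attachment model with $m\ge2$. The closest result is that of Bonato, Prałat and Wang [7] on power-law graphs with given expected degrees. Those graphs have linearly many isolated vertices and linear cop number; the same paper shows that the cop number of their core is of smaller order than the core.

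Binomial random graphs were treated by Bollobás, Kun and Leader [5], Łuczak and Prałat [19], and Prałat and Wormald [21], and random regular graphs in [22]. The kinks in Observation 3 resemble the zigzag of [19]. Erde [13] recently proved the weak Meyniel conjecture, and obtained the square-root bound up to polylogarithmic factors for graphs of small diameter.

We use several known ideas. Assigning cops by Hall's theorem comes from [5, 19], and squads working in shifts appear in [8]. Our robber counts threatening cops level by level, in the manner of [5, 9, 19]. The Pólya urn representation is due to Berger, Borgs, Chayes and Saberi [4]; we take the versions with loops and negative $\delta$ from Garavaglia, Hazra, van der Hofstad and Ray [15]. The constant $\nu(1/2)$ is the growth parameter of [16, 17]. For $\delta<0$ we use the young connectors of [12], an exploration similar to that of [10], and the truncated path counting of [11].

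**Open problems.** Our proof does not identify the factor $n^{o(1)}$. It would also be interesting to treat random out-degrees and non-affine attachment rules.

**Structure of the rest of the article.** Section 2 gives the urn description, and Section 3 gives the two strategies. Section 4 contains path estimates for $\delta\ge0$. Sections 5 and 6 prove the upper and lower bounds.

**Notation.** We abbreviate "with high probability" to whp. Intervals of vertices contain only integers. The constants $c,C>0$ may change from line to line and do not depend on $n$. We write $a\lesssim b$ when $a\le n^{o(1)}b$, uniformly in the vertices involved.

## 2. Pólya urn description

### 2.1 Conditional independence

We call the $m$ outgoing edges of a vertex $j\ge3$ its *slots*. All Beta variables below are independent. Let $\psi_2\sim\mathrm{Beta}(m+\delta,m+\delta)$. For $i\ge3$, in the model without loops, let
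$$\psi_i\sim\mathrm{Beta}\big(m+\delta,\,(2i-3)m+(i-1)\delta\big).$$
In the model with loops, let $1-\psi_i=\prod_{\ell=1}^m(1-\psi_{i,\ell})$, where
$$\psi_{i,\ell}\sim\mathrm{Beta}\big(1+\delta/m,\,(2m+\delta)(i-2)+\delta+(\ell-1)(2+\delta/m)\big).$$
Put $S_i=\prod_{i<h\le n}(1-\psi_h)$. For the $\ell$th slot $\sigma$ of $j$, put $S_\sigma=S_{j-1}$ without loops, and $S_\sigma=S_j\prod_{h>\ell}(1-\psi_{j,h})$ with loops. In both cases $S_{j-1}\le S_\sigma\le S_j$.

**Theorem 2.1 (Urn representation; [4], [15, Section 3]).** *Given the Beta variables, let the slots choose their endpoints independently. Slot $\sigma$ of $j$ chooses a vertex of $[i]$ with probability $S_i/S_\sigma$ for each $i<j$, and chooses $j$ with the remaining probability. The resulting graph has the law of $G_n$.*

Let $\xi_i=(2m+\delta)\,i\,\psi_i$ and $n_0=n^{\alpha/2}$. Let $\Gamma$ be a Gamma variable with parameters $m+\delta$ and $1$.

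**Lemma 2.2 (Typical environment).** *Whp the following hold, with uniform errors:*

- (E1) *$\max_{i\le n}\xi_i\le C\log n$;*
- (E2) *$S_i/S_j=(1+o(1))(i/j)^{1-\gamma}$ for $n_0/2\le i\le j\le n$;*
- (E3) *over every interval $I\subseteq(n_0,n]$ with $|I|\ge(\max I)/\log n$, the averages of $\xi_i$, $\xi_i^2$ and $\mathbf 1_{\{\xi_i\ge1\}}$ are $1+o(1)$ times $\mathbb E\Gamma$, $\mathbb E\Gamma^2$ and $\mathbb P(\Gamma\ge1)$.*

*Proof.* The $\xi_i$ are independent and converge in law to $\Gamma$. The formula for Beta moments gives $\sup_i\mathbb E\,\mathrm e^{c\xi_i}<\infty$, which implies (E1).

The variable $\log(1-\psi_i)$ has mean $-(1-\gamma)/i+O(i^{-2})$ and variance $O(i^{-2})$. Kolmogorov's maximal inequality gives (E2).

The intervals in (E3) have polynomial length. Markov's inequality with a sufficiently high moment shows that each centred average is $o(1)$ with probability $1-o(n^{-2})$. A union bound completes the proof. ∎

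From now on we fix an environment satisfying (E1)–(E3), and all probabilities are conditional on it. Let $\sigma$ be a slot of $j$. For $n_0<i<j$ and $2n_0\le y<j$,
$$\mathbb P(\sigma\to i)=(1+o(1))\,p(j,i),\qquad p(j,i):=\frac{\xi_i\,i^{-\gamma}j^{\gamma-1}}{2m+\delta},\tag{2.1}$$
$$\mathbb P(\sigma\to[y])\le2(y/j)^{1-\gamma},\qquad\mathbb P(\sigma\to j)\le C(\log n)/j.\tag{2.2}$$
For any set $X$ with $|X|=o(y)$, (E3) also gives
$$\mathbb P\big(\sigma\to\{i\in(y/2,y]\setminus X:\xi_i\ge1\}\big)\ge c\,(y/j)^{1-\gamma}\ge c\,y/j.\tag{2.3}$$
Since $m\ge2$, (2.2) shows that
$$\text{whp no vertex }j>n_0\text{ has all its slots forming loops.}\tag{2.4}$$

### 2.2 Paths and their mass

An *edge* is a slot together with a possible endpoint. Its *mass* is the probability that it is present. A *path* is a sequence of distinct vertices joined by edges with distinct slots. Its mass is the product of the masses of its edges, so a path of length zero has mass one. The mass of a family of paths is the sum of their masses.

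The probability that several distinct edges are all present is at most the product of their masses. The next lemma is a tree-graph bound in the sense of [2].

**Lemma 2.3 (Upper bound on balls).** *Let $A\subseteq U\subseteq(n_0,n]$. Suppose that, for each $a\in U$, the paths in $U$ of length at most $r$ from $a$ to $A$ have mass at most $\mu$. Then, with probability at least $1-n^{-4}$, every ball of radius $r$ in $G_n[U]$ contains at most $C(r+1)\mu\log n$ vertices of $A$.*

*Proof.* Let $Z$ be this number for the ball around $v$, and let $q=\lceil\log n\rceil$. Take a breadth-first tree from $v$. Encode a $q$-tuple of the counted vertices by joining each in turn, within the tree, to the union of $v$ and the earlier paths.

These paths are edge-disjoint and have length at most $r$. Each starts at one of at most $qr+1$ vertices. Hence $\mathbb EZ^q\le((qr+1)\mu)^q$, and so $\mathbb P(Z>\mathrm e^5(qr+1)\mu)\le n^{-5}$. Now sum over $v$. ∎

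## 3. Strategies for the cops and the robber

In this section $G=(V,E)$ is a fixed finite graph.

### 3.1 Excluding the robber class by class

**Lemma 3.1 (Cop strategy).** *Let $V=A_1\cup\dots\cup A_h$ be a partition, and put $U_i=A_i\cup\dots\cup A_h$. Let $H\subseteq V$, and let $r_i,b_i\ge1$ be integers. Suppose that, for each $i$ and $v\in U_i$, the set*
$$\{u\in A_i:\operatorname{dist}_{G[U_i]}(v,u)\le r_i-1\}$$
*can be mapped to $H$ so that each vertex is within distance $r_i$ of its image in $G$, and each image has at most $b_i$ preimages. Then $\operatorname{cop}(G)\le|H|\sum_i2r_ib_i$.*

*Proof.* Give class $i$ a total of $2r_i$ squads, each with $b_i$ cops at every vertex of $H$. Let $v_t$ be the robber's position at the start of round $t$. If $v_t\in U_i$, squad $t$ modulo $2r_i$ uses $r_i$ moves to occupy the displayed set for $v=v_t$. It uses the next $r_i$ moves to return.

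If the robber stays in $U_i$ from round $t$ on and $v_{t+r_i-1}\in A_i$, then he is caught. By induction on $i$, a robber who is never caught eventually stays in $U_{i+1}$. For $i=h$ this set is empty. ∎

### 3.2 Escaping in a maze

A *maze* is a non-empty set of states. Each state has a *position* in $V$ and $D$ *legs*. A leg is a walk of positive length from the position of the state to the position of a specified next state.

A *route* $P$ is a sequence of consecutive legs, possibly empty, and $|P|$ is its length as a walk. A vertex $o$ *threatens* $P$ if its distance from the end of $P$ is at most $|P|$.

**Lemma 3.2 (Robber strategy).** *Let $J>J_0\ge0$ and $q\ge1$. Suppose that:*

- (a) *for some state $e_0$, some vertex $o_0$ in the component of its position threatens no route from $e_0$ with at most $J$ legs;*
- (b) *whenever a vertex $o$ threatens no route from a state $e$ with at most $J_0$ legs, at most $q$ legs of $e$ begin a route with at most $J$ legs that $o$ threatens.*

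*Then $\operatorname{cop}(G)\ge(D/(Jq))^{J-J_0}$.*

*Proof.* Put $x=D/(Jq)$. We may assume that $x>1$, and we play against fewer than $x^{J-J_0}$ cops. Cops who can win in a component can win from any configuration there, by first walking to their preferred starting vertices. So we may start with all cops at $o_0$, and with the robber in state $e_0$, about to move.

Let $N_i$ count the cops who threaten some route from the current state with at most $i$ legs. Call the configuration *safe* if $N_i<x^{i-J_0}$ for $J_0\le i\le J$. In particular, $N_{J_0}=0$ in a safe configuration. By (a), the initial configuration is safe.

Suppose that the configuration is safe. For a leg $g$ and $J_0\le i<J$, let $N_i(g)$ count the cops who threaten a route that begins with $g$ and has at most $i+1$ legs. By (b),
$$\sum_gN_i(g)\le qN_{i+1}<qx^{i+1-J_0}.$$
So fewer than $qx=D/J$ legs have $N_i(g)\ge x^{i-J_0}$. The robber can therefore choose $g$ with $N_i(g)<x^{i-J_0}$ for all these $i$.

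He runs along $g$, while the cops make $|g|$ moves. A cop who met him on the way would have threatened $g$, which is impossible since $N_{J_0}(g)=0$. A cop who now threatens a route $P$ threatened $gP$ before. Thus the new configuration is safe for $i<J$. The condition for $i=J$ follows from the total number of cops. ∎

## 4. Preliminary results for $\delta\ge0$

Throughout this section $\delta\ge0$. Put
$$W=\frac{\log n}{(\log\log n)^2},\qquad\lambda_s=\begin{cases}\nu(s)&\text{if }\delta>0,\\\log n&\text{if }\delta=0\text{ and }s=1/2,\end{cases}\qquad\lambda=\lambda_{1/2}.$$
Then $\lambda^{O(W)}=n^{o(1)}$ and $\log n=\mathrm e^{o(W)}$.

For $\delta>0$, let $s_*$ be the smallest maximiser in (1.1). For $\delta=0$, let $s_*=1/2$. In both cases
$$\theta\log\lambda_{s_*}=s_*\log\lambda.\tag{4.1}$$

### 4.1 Upper bounds on the mass of paths

**Lemma 4.1 (Mass between two vertices).** *Fix $s\in\{1/2,s_*\}$. For $\ell\ge1$, the paths of length $\ell$ in $(n_0,n]$ from $a$ to $b$ have mass at most*
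$$C(\log n)^2\,\lambda_s^{(1+o(1))\ell}\,a^{-s}b^{s-1}.$$

*Proof.* Let $\delta=0$. The edges between $i$ and $j$ have mass at most $C(1+\xi_i)(1+\xi_j)/\sqrt{ij}$. By (E3), $\sum_{i>n_0}(1+\xi_i)^2/i\le C\log n$. Summing over the interior vertices and using (E1) at the ends proves the claim.

Let $\delta>0$. We record a vertex of a path as $(i,\phi)$, where $\phi\in\{m-1,m\}$ counts the slots of $i$ not used by the arriving edge. On $(n_0,n]\times\{m-1,m\}$ define the kernel
$$Q\big((i,\phi),(j,m)\big)=\phi\,p(i,j)\quad(j<i),\qquad Q\big((i,\phi),(j,m-1)\big)=m\,p(j,i)\quad(j>i).$$
By (2.1), the paths with a given sequence of $\ell+1$ distinct vertices have mass $(1+o(1))^\ell$ times the corresponding product of entries of $Q$, started with $\phi=m$.

For fixed $s\in(\gamma,1-\gamma)$, let $(A_s,B_s)$ be a positive right eigenvector of $\mathbf M(s)$. Put
$$h_s(i,\phi)=i^{-s}(A_s\phi+B_s\xi_i).$$
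In the sums defining $Qh_s$, (E3) lets us replace $\xi_j$ and $\xi_j^2$ by $\mathbb E\Gamma=m+\delta$ and $\mathbb E\Gamma^2=(m+\delta)(m+\delta+1)$. Comparing the sums with integrals over $(0,i)$ and $(i,\infty)$ bounds $Qh_s(i,\phi)$ by
$$\frac{(1+o(1))\,i^{-s}}{2m+\delta}\left[\phi\,\frac{A_sm\,\mathbb E\Gamma+B_s\mathbb E\Gamma^2}{1-\gamma-s}+\xi_i\,m\,\frac{A_s(m-1)+B_s\mathbb E\Gamma}{s-\gamma}\right].$$
Both integrals converge, so their truncation is negligible away from $n_0$ and $n$. Therefore
$$Qh_s\le(1+o(1))\,\nu(s)h_s,\qquad\text{with asymptotic equality when }n_0\log n\le i\le n/\log n.\tag{4.2}$$

Finally, $c\,i^{-s}\le h_s(i,\phi)\le C(\log n)i^{-s}$. Since $\gamma<s<1-\gamma$, the edges between $i$ and $b$ have mass at most $C(\log n)i^{-s}b^{s-1}$. Apply (4.2) to the first $\ell-1$ steps and this bound to the last. ∎

### 4.2 Lower bounds on the mass of paths

Let $k_t=n\mathrm e^{-tW}$ and $I_t=(k_t/2,k_t]$.

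**Lemma 4.2 (Descending and wandering paths).** *Fix $\varepsilon>0$. The following hold for large $n$.*

- (a) *There is an integer $L\le(1+\varepsilon)\theta W/\log\lambda$ with this property. Let $k_{t+1}\ge n^\alpha$, $x\in I_t$ and $|X|\le n^{-\varepsilon}k_{t+1}$. Then the paths of length at most $L$ from $x$ to $I_{t+1}\setminus X$, with interior in $(k_{t+1},k_t/2]\setminus X$, have mass at least $4$.*
- (b) *Fix $C_0>0$, and let $L=\lfloor C_0W/\log\lambda\rfloor$, $x\in I_0$ and $|X|\le\sqrt n$. Then the paths of length $L$ from $x$ whose other vertices lie in $(k_1,n/2]\setminus X$ have mass at least $\lambda^L\mathrm e^{-W}$.*

*Proof.* **The case $\delta=0$.** After $x$, use only vertices with $\xi_i\ge1$. Each step between $i$ and $j$ then has mass at least $c/\sqrt{ij}$, and a free slot is always available because $m\ge2$. By (E3), the sum over each interior vertex contributes at least $cW$, even after we exclude $X$ and the vertices already used. For the lengths considered, $(cW)^{L-1}=\lambda^L\mathrm e^{-o(W)}$.

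In (a), take $L=\lfloor(1+\varepsilon)W/(2\log\lambda)\rfloor$. The two ends contribute at least $c\,\mathrm e^{-W/2}$, so the mass is at least $\mathrm e^{\varepsilon W/2-o(W)}$. In (b), end the path in $(n/4,n/2]$, so that the ends contribute a constant.

**A tube estimate for $\delta>0$.** Fix $s\in[1/2,1-\gamma)$ and $\zeta>0$. Put
$$\kappa=(\log\nu)'(s),\qquad g(s)=\log\nu(s)-s\kappa.$$
For $\ell=O(W)$, consider paths $i_0,\dots,i_\ell$ from a given $i_0$ with
$$|\log(i_0/i_r)-\kappa r|\le\zeta W\qquad(0\le r\le\ell).$$
Suppose that this tube lies in $[n^\alpha,n/\log n]$, and that $|X|$ is polynomially smaller than its oldest vertex. We claim that these paths, required to avoid $X$ after $i_0$, have mass at least
$$\exp\big(g(s)\ell-\zeta W-o(W)\big).\tag{4.3}$$

Run the Markov chain with transition probabilities $Q(y,y')h_s(y')/Qh_s(y)$ from $(i_0,m)$. Let $\eta$ be small, of either sign. The ratio $h_{s+\eta}/h_s$ is within constant factors of $i^{-\eta}$. By (4.2), while the chain is in the tube, one step multiplies the expectation of this ratio by at most
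$$(1+o(1))\frac{\nu(s+\eta)}{\nu(s)}\le\exp\big(\eta\kappa+C\eta^2+o(1)\big).$$
Optional stopping bounds the probability of leaving the tube by $C\exp(-|\eta|\zeta W+C\eta^2\ell+o(W))$. This tends to zero when $|\eta|$ is a small constant.

A step from inside the tube hits a given vertex $j$ with probability at most $C(\log n)^2/j$. So whp the chain also avoids $X$ and repeats no vertex. Undoing the change of measure, and using the equality in (4.2), gives mass at least
$$c\,\nu(s)^\ell\,\mathrm e^{-o(W)}\,\mathrm e^{-s(\kappa\ell+\zeta W)}.$$
This proves (4.3).

**Part (a) for $\delta>0$.** The derivative of $s/\log\nu(s)$ has the sign of $g(s)$, and $g(1/2)>0$. Hence $s_*>1/2$ and $g(s_*)=0$. By (4.1), $(\log\nu)'(s_*)=(\log\lambda)/\theta$. The mean value theorem gives $s<s_*$ arbitrarily close to $s_*$ with $g(s)>0$. Choose such an $s$ with $0<1/\kappa\le(1+\varepsilon/2)\theta/\log\lambda$.

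Step from $x$ into $(y/2,y]\setminus X$, where $y=k_t\mathrm e^{-2\zeta W}$. Follow the tube for $\ell=\lfloor(1-4\zeta)W/\kappa\rfloor$ steps, and then step into $I_{t+1}\setminus X$. The interior stays in $(k_{t+1},k_t/2]$. By (2.3) and (4.3), the mass is at least
$$\exp\big((1-4\zeta)g(s)W/\kappa-6\zeta W-o(W)\big).$$
This tends to infinity for small $\zeta$, and $L=\ell+2$ satisfies the required bound.

**Part (b) for $\delta>0$.** Step into $(y/2,y]\setminus X$ with $y=n\mathrm e^{-W/2}$. Then use (4.3) with $s=1/2$, $\kappa=0$, $\zeta=1/4$ and $\ell=L-1$. The mass is at least $\lambda^L\mathrm e^{-3W/4-o(W)}$. ∎

### 4.3 From mass to distinct endpoints

We use Talagrand's inequality in the following form [18, Theorem 2.29]. Let $Y$ be a function of independent variables that changes by at most $\Xi$ when one variable changes. Suppose that $Y\ge b$ can always be certified by at most $d$ of the variables. Then
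$$\mathbb P(Y\le b-t)\,\mathbb P(Y\ge b)\le\exp\big(-t^2/(4d\,\Xi^2)\big).$$

**Lemma 4.3 (Concentration of endpoints).** *Fix $\varepsilon,C_0>0$. Let $k\ge n_0$, $I=(k,k\mathrm e^{2W}]\cap[n]$ and $\lambda^L\le\mathrm e^{C_0W}$. Let $F\subseteq I$ with $|F|\le kn^{-\varepsilon}$. Let $\Pi$ be a family of paths in $I$, of lengths in $[1,L]$ and total mass $\mu$, each meeting $F$ exactly in its first vertex. Then the number $N$ of distinct last vertices of present paths in $\Pi$ satisfies*
$$\mathbb P(N\le\mu/4)\le4n\exp(-\mu\,\mathrm e^{-C_1W})$$
*for large $n$, where $C_1$ depends only on $C_0,m,\delta$.*

*Proof.* We may assume that $\mu\ge2$. By Lemma 4.1, the non-trivial paths in $I$ of length at most $L$ between two given vertices have mass at most $\mathrm e^{CW}/k$.

Condition on $P\in\Pi$ being present. If another present path of $\Pi$ has the same last vertex, then it contains a non-trivial subpath from $F\cup V(P)$ to $V(P)$ that is edge-disjoint from $P$. This has conditional probability at most
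$$(|F|+L+1)(L+1)\,\mathrm e^{CW}/k=o(1).$$
Therefore $\mathbb EN\ge(1-o(1))\mu$.

By Lemmas 2.3 and 4.1, for a suitable $\Xi=\mathrm e^{CW}$, all balls of radius $L$ in $G_n[I]$ have at most $\Xi$ vertices with probability at least $1-n^{-4}$. Let $Y\le N$ be the largest number of present paths in $\Pi$ with distinct last vertices such that no vertex lies on more than $\Xi$ of them. On this event $Y=N$. Thus $\mathbb EY\ge3\mu/4$, and since $Y\le n$, we get $\mathbb P(Y\ge\mu/2)\ge1/(4n)$.

Changing one slot changes $Y$ by at most $\Xi$, and $Y\ge\mu/2$ is certified by at most $L\mu$ slots. Talagrand's inequality gives $\mathbb P(Y\le\mu/4)\le4n\exp(-\mu/(64L\Xi^2))$. ∎

## 5. The upper bound

Fix a small $\varepsilon>0$. In this section $K=\lfloor n^{\alpha+3\varepsilon}\rfloor$. We show that whp $\operatorname{cop}(G_n)\lesssim K$. We always apply Lemma 3.1 with $H=A_1=[K]$ and $r_1=b_1=1$.

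### 5.1 The case $\delta\ge0$

**Proposition 5.1 (Routing for $\delta\ge0$).** *There are integers $R_0=O(W)$ and*
$$R=(1+\varepsilon)\alpha\,\frac{\log n}{\log\lambda}+O(W)$$
*such that whp the following holds. Every set $S$ with $|S|\le n^{\alpha+\varepsilon}$ and $\operatorname{dist}(S,[K])>R_0$ has at least $|S|$ vertices of $[K]$ within distance $R$.*

*Proof of the upper bound for $\delta\ge0$, subject to Proposition 5.1.* Take the blocks $(k,2k]\cap[n]$, for $k=K,2K,4K,\dots$, in this order. Split each block into two classes: the vertices within distance $R_0$ of $[K]$, and the others.

By Lemma 4.1 with $s=1/2$ and Lemma 2.3, whp the following holds for every block and $r\in\{R_0,R\}$. Each ball of radius $r$ in $G_n[(k,n]]$ contains $\lesssim\lambda^r$ vertices of $(k,2k]$.

For a class of the first kind, take $r_i=R_0$ and map each vertex to a nearest vertex of $[K]$. Then $b_i\lesssim\lambda^{R_0}=n^{o(1)}$ suffices.

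For a class of the second kind, take $r_i=R$. The sets to be mapped have size $\lesssim n^{(1+\varepsilon)\alpha}$, hence at most $n^{\alpha+\varepsilon}$. Proposition 5.1 and Hall's theorem give an injection, so $b_i=1$. Lemma 3.1 now gives $\operatorname{cop}(G_n)\lesssim K$. ∎

*Proof of Proposition 5.1.* **Small sets are sparse.** We first show that whp every $A\subseteq(K,n]$ with $|A|\le n^{\alpha+2\varepsilon}$ spans at most $3|A|/2$ edges, counting loops and multiplicities.

A minimal counterexample has $v$ vertices, minimum degree at least $2$, and $d$ edges with $3v/2<d\le mv$. There are at most $(Cv)^d$ multigraphs with $d$ edges on $[v]$. Since $\gamma\le1/2$, the edges between $i$ and $j$ have mass at most $C(\log n)/\sqrt{ij}$, and this includes loops. For each $h\ge2$ we have $\sum_{K<i\le n}i^{-h/2}\le C(\log n)K^{1-h/2}$. So the expected number of such counterexamples is at most
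$$\frac{(Cv)^d}{v!}(C\log n)^{d+v}K^{v-d}\le(C\log n)^{2d}(v/K)^{d-v}\le\big(C(\log n)^2n^{-\varepsilon/3}\big)^d.$$
The sum over $v$ and $d$ tends to zero.

**Initial growth.** Let $C_1$ be the constant of Lemma 4.3 for $C_0=2$. Put $R_0=\lceil4(C_1+4)W\rceil$. Fix a non-empty $S$ with $|S|\le n^{\alpha+\varepsilon}$, and put $M=|S|\lceil\mathrm e^{(C_1+1)W}\rceil$.

Let $O_0=S$, and obtain $O_{r+1}$ by adding to $O_r$ the endpoints of all slots of $O_r$. Stop at the first $r$ with $|O_r|\ge M\mathrm e^{2W}$, or earlier if $O_r$ meets $[K]$ or $r=R_0$. Call this exploration *successful* if at the end
$$O_r\subseteq(K,n],\qquad|O_r|\ge M\mathrm e^{2W},\qquad|O_r\setminus O_{r-1}|\ge|O_r|/4.$$
Note that $|O_r|\le(m+1)M\mathrm e^{2W}\lesssim n^{\alpha+\varepsilon}$.

The set $O_{h+1}$ spans at least $2|O_h|$ edges. If small sets are sparse and $\operatorname{dist}(S,[K])>R_0$, it follows that $|O_{h+1}|\ge\frac43|O_h|$ at each step. The exploration is then successful.

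**Descent.** Condition on a successful exploration. Only the slots of $X=O_{r-1}$ have been inspected. For some $t\ge1$, the set $F=(O_r\setminus X)\cap(k_t,k_{t-1}]$ has at least $M\mathrm e^{2W}/(4\log n)$ vertices. By (2.3), the edges from $F$ to $I_t\setminus X$ have mass at least $4M$. Lemma 4.3 shows that they reach at least $M$ vertices, except with probability
$$4n\exp(-|S|\mathrm e^W).\tag{5.1}$$

Suppose that we have reached $M$ vertices of $I_t\setminus X$, and that $k_t>K$. The paths of Lemma 4.2(a) from these vertices have mass at least $4M$. They use only slots of vertices in $(k_{t+1},k_t]\setminus X$, and these have not been inspected. By Lemma 4.3, they reach $M$ vertices of $I_{t+1}\setminus X$, except with probability (5.1). The size conditions of both lemmas hold because $k_{t+1}>K\mathrm e^{-W}$.

After at most $(1-\alpha)(\log n)/W+1$ such stages, we have reached $M\ge|S|$ vertices of $[K]$. Since $\theta(1-\alpha)=\alpha$, the distance travelled is at most $R$, for a suitable choice of its $O(W)$ term. Finally,
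$$\sum_{h\ge1}n^h\cdot4n(\log n)\exp(-h\mathrm e^W)=o(1),$$
so whp no successful exploration is followed by a failed descent. ∎

### 5.2 The case $\delta<0$

Put $\beta=\tau-2\in(0,1)$. Then $1/\gamma=1+\beta$ and $\theta=\gamma(1-\beta)\max_JJ\beta^J$. Let
$$z_i=(n/i)^\gamma,\qquad w_i=\xi_iz_i,$$
and call $w_i$ the *strength* of $i$. By (2.1), for $n_0<i<j$, a slot of $j$ chooses $i$ with probability within constant factors of
$$w_iz_j^\beta/n.\tag{5.2}$$
Since $\gamma>1/2$, for $1\le y\le n^\gamma$ we have
$$\frac1n\sum_iz_i^{2\beta}\le C,\qquad\frac1n\sum_iz_i^{1+\beta}\le C\log n,\qquad\frac1n\sum_i\min(z_i,y)^2\le Cy^{1-\beta}.\tag{5.3}$$
Put $\Lambda=(\log n)^3$ and $w_*=2\Lambda^{1/(1-\beta)}$.

**Lemma 5.2 (Routing for $\delta<0$).** *Whp the following hold.*

- (a) *Let $w\ge w_*$ and $t\ge1$ satisfy $(2w/w_*)^{\beta^{-t}}\ge z_K$. Every set $S\subseteq(n_0,n]$ of at most $n^{\alpha+\varepsilon}$ vertices, all of strength at least $w$, has at least $|S|$ vertices of $[K]$ within distance $2t$.*
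- (b) *Every vertex is within distance $C\log\log n$ of $[K]$.*

*Proof.* **Part (a).** Fix $S$, and let $w\ge w_*$ be its least strength. By (E1), $S\subseteq[n/2]$. Put
$$w'=\min\{(w/\Lambda)^{1/\beta},z_K\},\qquad y=nw'^{-1/\gamma},\qquad E=\{i\in(y/2,y]:\xi_i\ge1\}.$$
All vertices of $E$ have strength at least $w'$, and $E\subseteq[K]$ when $w'=z_K$.

Fix $S'$ with $|S'|<|S|$. By (5.2) and (2.3), each $j>n/2$ independently sends its first slot to $S$ and its second to $E\setminus S'$ with probability at least
$$c\,\frac{|S|w}n\,w'^{-\beta}\ge c\,\frac{|S|\Lambda}n.$$
So no $j$ does this with probability at most $\exp(-c|S|\Lambda)$. A union bound over $S$ and $S'$ shows that whp every such $S$ has at least $|S|$ vertices of $E$ within distance $2$.

The map $w\mapsto(w/\Lambda)^{1/\beta}$ raises $2w/w_*$ to the power $1/\beta$. Iterating at most $t$ times proves (a).

**Part (b).** By (a), it suffices to reach $[K]$, or a vertex in $(K,n]$ of strength at least $w_*$, in $O(\log\log n)$ steps. Explore from $v$ by following slots, one generation at a time, for at most $r=\lceil C_3\log\log n\rceil$ generations. Stop on reaching $[K]$, or when a generation has at least $(\log n)^2w_*^{1/\gamma}$ vertices.

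Only polylogarithmically many slots are inspected. Each chooses an already discovered vertex with probability $\lesssim1/K$. With probability $1-o(1/n)$, there are therefore fewer than $q=\lceil2/\alpha\rceil$ such collisions.

By (2.4), the exploration cannot die out above $K$: the oldest discovered vertex has a slot leading to a still older one. So, unless it stops, it has at least $r/q-2$ consecutive generations without collisions. In each of these the generation size at least doubles. For large $C_3$, the exploration must therefore stop in one of the two stated ways.

In the second case, the slots of the last generation have not been inspected. Apply (2.3) to a slot of $j$ with $y=\min\{j/2,nw_*^{-1/\gamma}\}$. It reaches a vertex of strength at least $w_*$ with probability at least $cw_*^{-1/\gamma}$. All these slots fail with probability $o(1/n)$, and we sum over $v$. ∎

*Proof of the upper bound for $\delta<0$.* After $[K]$, take the classes
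$$A(w)=\{i>K:w/2<w_i\le w\},\qquad w=2^hw_*,\quad h\ge1,$$
in decreasing order of $w$. The last class is $A_*=\{i>K:w_i\le w_*\}$. There are $O(\log n)$ non-empty classes.

**The last class.** The edges at a vertex of $A_*$ have total mass at most $Cw_*$, by (5.2). By Lemma 2.3, balls of radius $O(\log\log n)$ in $G_n[A_*]$ have $n^{o(1)}$ vertices. By Lemma 5.2(b), we may take $r_i=O(\log\log n)$ and $b_i=n^{o(1)}$.

**The class $A(w)$.** Let $t\ge1$ be minimal with $(w/w_*)^{\beta^{-t}}\ge z_K$. Then $t=O(\log\log n)$. Put $r_i=2t$, $U=\{i>K:w_i\le w\}$ and $d=w^{1-\beta}$. We claim that the paths in $U$ of length at most $2t-1$ from any vertex to $A(w)$ have mass $\lesssim d^{t-1}$.

Write $\preceq$ for an inequality up to a fixed power of $\log n$. A product of $O(t)$ such factors is $n^{o(1)}$. By (E1), every $b\in A(w)$ satisfies $b\preceq nw^{-1/\gamma}$. Together with (5.3), this gives
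$$\frac1n\sum_{i\in U}w_i^2\preceq d,\qquad\frac1n\sum_{i\in U}w_iz_i^\beta\preceq1,\qquad\frac1n\sum_{b\in A(w)}w_b\preceq w^{-\beta},\qquad\frac1n\sum_{b\in A(w)}z_b^\beta\preceq\frac1w.$$

Remove from a path its maximal initial segment of steps towards older vertices. Such segments of length $\ell$ have total mass at most $m^\ell$, so they cost a factor $n^{o(1)}$. The remainder, if non-trivial, starts with a step to a younger vertex.

By (5.2), the edges between $i$ and $j$ have mass at most $C(w_iz_j^\beta+w_jz_i^\beta)/n$. The remainders of length $\ell$ from a given vertex to $b$ thus have mass at most $(f_\ell w_b+g_\ell z_b^\beta)/n$, where
$$f_1=0,\qquad g_1=Cw,\qquad f_{\ell+1}\preceq f_\ell+g_\ell,\qquad g_{\ell+1}\preceq d\,f_\ell+g_\ell.$$
By induction, $f_\ell\lesssim wd^{\lfloor\ell/2\rfloor-1}$ and $g_\ell\lesssim wd^{\lfloor(\ell-1)/2\rfloor}$. Summing over $b\in A(w)$ and $\ell\le2t-1$ proves the claim.

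If $t\ge2$, minimality gives $w<w_*z_K^{\beta^{t-1}}$. Hence, for every $t\ge1$,
$$d^{t-1}\lesssim(n/K)^{\gamma(1-\beta)(t-1)\beta^{t-1}}\le(n/K)^\theta\le n^\alpha.$$
By Lemma 2.3, whp the sets to be mapped in Lemma 3.1 have at most $n^{\alpha+\varepsilon}$ vertices. Lemma 5.2(a), applied with $w/2$, and Hall's theorem allow $b_i=1$. Lemma 3.1 gives $\operatorname{cop}(G_n)\lesssim K$. ∎

## 6. The lower bound

Fix a small $\varepsilon>0$. In this section $K=n^\alpha$, so that $(n/K)^\theta=K$.

### 6.1 Robber paths and cop paths

We define a time horizon $T$, a set $V_0$ of *bases*, a set $V_1\supseteq V_0$, a family $\mathcal R$ of robber paths and a family $\mathcal C$ of cop paths.

**For $\delta\ge0$.** Let $T=\lfloor(1-\varepsilon)\alpha\log n/\log\lambda\rfloor$ and $V_0=V_1=(n\mathrm e^{-W},n]$. The family $\mathcal R$ consists of the paths in $V_0$ of length at most $T$. The family $\mathcal C$ consists of the paths in $(K,n]$ of length at most $T$ that start in $V_1$.

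**For $\delta<0$.** Let $J$ maximise $J\beta^J$, and put
$$T=2J,\qquad Y_i=z_K^{\beta^{J-\lfloor i/2\rfloor}}\quad(0\le i\le T),\qquad w=n^{-\varepsilon}Y_0,\qquad k=nw^{-1/\gamma}.$$
For small $\varepsilon$, $w$ is a positive power of $n$. Let
$$V_0=\{i\in(k/2,k]:\xi_i\ge1\},\qquad V_1=V_0\cup(n/2,n].$$
The family $\mathcal R$ consists of the paths of length at most $T$ that alternate between $V_0$ and $(n/2,n]$ and end in $V_0$. A path $x_0,\dots,x_\ell$ belongs to $\mathcal C$ if $x_0\in V_1$ and, for some *offset* $h\in\{0,\dots,T-\ell\}$, we have $z_{x_i}<Y_{h+i}$ for all $i$.

In both cases, $\mathcal C$ is closed under taking initial segments, and it contains every subpath of a path in $\mathcal R$.

Call a base $u$ *tame* if two conditions hold. First, $\operatorname{dist}(u,[K])>T$. Second, for every present path of length at most $T$ from $u$, each subpath starting in $V_1$ belongs to $\mathcal C$.

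**Proposition 6.1 (Mass estimates).** *There is $\rho=n^{-c}$, with $c>0$, such that:*

- (a) *the paths of $\mathcal R$ from any given vertex have mass $\lesssim K$;*
- (b) *the non-trivial paths of $\mathcal C$ between any two given vertices have mass $\lesssim\rho/K$;*
- (c) *each base fails to be tame with probability $\lesssim\rho$.*

*Proof.* **The case $\delta\ge0$.** Part (a) follows from Lemma 4.1 with $s=1/2$, since $\lambda^T\le K$.

Now take $s=s_*$ and $\rho=(n/K)^{-\varepsilon s}$. By (4.1), $\lambda_s^T\le(n/K)^{(1-\varepsilon)s}$. By Lemma 4.1, the non-trivial paths of $\mathcal C$ from a given vertex to $b$ have mass
$$\lesssim\lambda_s^T\,n^{-s}b^{s-1}\le\rho K^{-s}b^{s-1}\le\rho/K.$$
This is (b).

If $u$ is not tame, then some path of $\mathcal C$ from $u$ ends at a vertex with a slot pointing into $[K]$. By (2.2) and $s\le1-\gamma$, this has probability
$$\lesssim(K/n)^{1-\gamma}+\rho K^{-s}\sum_{K<b\le n}b^{s-1}(K/b)^{1-\gamma}\lesssim\rho.$$

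**The case $\delta<0$.** By (5.2), the steps from a base to $(n/2,n]$ have mass $\lesssim w$. The steps from a vertex of $(n/2,n]$ to $V_0$ have mass $\lesssim kw/n=w^{-\beta}$. So the mass in (a) is
$$\lesssim w^{(1-\beta)J}=Kn^{-\varepsilon(1-\beta)J}.\tag{6.1}$$

Put $\rho=n^{-\beta\varepsilon}$. The edges between $a,b>K$ have mass $\lesssim(z_a^\beta z_b+z_az_b^\beta)/n$. Fix an offset $h$ and a start $x_0\in V_1$. We claim that, for $h<i\le T$, the paths of length $i-h$ with this offset from $x_0$ to $b$ have mass
$$\lesssim\frac\rho n\big(Y_i^\beta z_b+Y_{i-1}z_b^\beta\big).\tag{6.2}$$
For $i=h+1$, this follows from $z_{x_0}\le2w$.

For the induction step, sum over the previous vertex $a$, which has $z_a<Y_i$, and use (5.3). The new coefficients of $z_b$ and $z_b^\beta$ inside the brackets are
$$\lesssim Y_i^\beta+Y_{i-1}\lesssim Y_{i+1}^\beta\qquad\text{and}\qquad\lesssim Y_i^\beta Y_i^{1-\beta}+Y_{i-1}\lesssim Y_i,$$
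where we used $Y_{i-1}=Y_{i+1}^\beta$. This proves (6.2). Since $z_b<Y_i\le z_K$ and $z_K^{1+\beta}=n/K$, part (b) follows.

If $u$ is not tame, then some present path from $u$ first violates the constraint with offset $0$ at a step $i\le T$. This step uses a slot of the previous vertex $a$. By (2.2), its mass is at most $Cz_a^\beta Y_i^{-\beta}$. For $i=1$ this is at most $C\rho$. For $i\ge2$, summing against (6.2) gives $\lesssim\rho(Y_{i-1}^\beta+Y_{i-2})Y_i^{-\beta}\lesssim\rho$. ∎

### 6.2 A cop endangers few first choices

A *chord* of $P\in\mathcal R$ is a non-trivial path of $\mathcal C$ that joins two vertices of $P$ and is edge-disjoint from $P$. A base $v$ is *good* if it is tame and no present path of $\mathcal R$ from $v$ has a present chord.

For a base $v$ and a vertex $o$, call $x$ a *contact point* if there are a present $P\in\mathcal R$ from $v$ through $x$, and a present path of $\mathcal C$ from $x$ to $o$ that meets $P$ only in $x$.

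**Lemma 6.2 (Good bases and contact points).** *Whp all but at most $\rho^{1/2}|V_0|$ bases are good, and every pair $(v,o)$ has at most $q=\lceil C\log n\rceil$ contact points.*

*Proof.* By Proposition 6.1, a base fails to be good with probability $\lesssim\rho+K(T+1)^2\rho/K\lesssim\rho$. Markov's inequality gives the first claim.

Fix $(v,o)$, and start with $U=\{v,o\}$. As long as there is a contact point $x\notin U$, take its two paths and form an *ear* from the following two parts:

- the segment of the robber path from its last vertex in $U$ before $x$ up to $x$, extended by its next edge if $x\notin V_0$;
- the segment of the cop path from $x$ to its first vertex in $U$.

Then add the vertices of the ear to $U$.

The first part belongs to $\mathcal R$, and the second is a non-trivial path of $\mathcal C$. The two parts are edge-disjoint. Every edge of the ear has an endpoint outside the previous $U$, so different ears are edge-disjoint as well.

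Choose a constant $q_0$ with $\rho^{q_0/2}\le n^{-3}$. During the first $q_0$ steps, $|U|\le2+q_0(2T+1)=O(\log n)$. Given the earlier ears, the possible next ears have mass $\lesssim|U|^2K\cdot\rho/K$, hence at most $\rho^{1/2}$. So the construction produces $q_0$ ears with probability at most $n^{-3}$. Otherwise it stops earlier, and then $U$ contains all contact points. A union bound over $(v,o)$ completes the proof. ∎

**Proposition 6.3 (From a maze to a lower bound).** *Assume (2.4) and the conclusions of Lemma 6.2. Let $J>J_0\ge0$. Suppose that $G_n$ contains a maze with $D$ legs per state, whose positions are good bases, such that:*

- (M1) *every route with at most $J$ legs is a path in $\mathcal R$;*
- (M2) *if two routes from one state share an initial segment that goes beyond the first $J_0$ legs of one of them, then they have the same first leg.*

*Then $\operatorname{cop}(G_n)\ge(D/(Jq))^{J-J_0}$.*

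*Proof.* We check the conditions of Lemma 3.2. By (2.4), every component contains a vertex of $[K]$. Such a vertex threatens no route with at most $J$ legs, because these routes end at tame bases and have length at most $T$. This gives (a).

For (b), let $e$ be a state with position $v$. Let $o$ threaten no route from $e$ with at most $J_0$ legs. Suppose that a leg $g$ of $e$ begins a threatened route with at most $J$ legs, and choose such a route $P$ with as few legs as possible. It has more than $J_0$ legs, and the route obtained by deleting its last leg is not threatened.

Let $P'$ be a shortest path from the end $u$ of $P$ to $o$. Then $|P'|\le|P|\le T$. Let $x$ be the last vertex of $P'$ that lies on $P$. Since $u$ is tame, every subpath of $P'$ starting on $P$ belongs to $\mathcal C$. Since $v$ is good, $P$ has no chord. Hence $P'$ follows $P$ backwards from $u$ to $x$, and $x$ is a contact point of $(v,o)$.

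The path $P'$ cannot pass through the start of the last leg of $P$, for otherwise $o$ would threaten the route without that leg. So $x$ lies strictly beyond the first $J_0$ legs of $P$.

Any two routes from $e$ through $x$, with at most $J$ legs, agree up to $x$, since otherwise one would contain a chord of the other. By (M2), $x$ therefore determines $g$. There are at most $q$ contact points, which proves (b). ∎

### 6.3 Construction of the maze

We use the fact that a multigraph of average degree $d>0$ has a non-empty subgraph of minimum degree at least $d/2$.

*Proof of the lower bound for $\delta<0$.* Put $d=w^{1-\beta}$. Define a multigraph $H$ on $V_0$ as follows. For each $j>n/2$ whose first two slots choose distinct bases, put an edge between these two bases.

By (5.2) and Chernoff's inequality, whp $H$ has at least $cnw^{-2\beta}=ckd$ edges and maximum degree $\lesssim d$. By Lemma 6.2, deleting the bases that are not good removes $o(kd)$ edges. What remains has a subgraph $H_*$ of minimum degree at least $D+1$, where $D\ge cd$.

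The states are the directed edges of $H_*$, and the position of a state is its head. Its legs are $D$ other edges of $H_*$ at that head. Each is traversed as a path of length two in $G_n$, and it defines the next state.

A route with at most $J$ legs cannot repeat a base. Indeed, at the first repetition, the last leg would be a chord of the route formed by the earlier legs. So (M1) holds. The middle vertex of a leg determines that leg, so (M2) holds with $J_0=0$. By Proposition 6.3 and the identity in (6.1), whp
$$\operatorname{cop}(G_n)\ge\Big(\frac{cd}{Jq}\Big)^J=n^{\alpha-\varepsilon(1-\beta)J-o(1)}.\qquad∎$$

*Proof of the lower bound for $\delta\ge0$.* Put
$$L=\lfloor\varepsilon^{-2}W/\log\lambda\rfloor,\qquad h=\lfloor\varepsilon L\rfloor,\qquad J=\lfloor T/L\rfloor.$$
Then $J\to\infty$. By Lemmas 2.3 and 4.1, whp every ball of radius $r\le L$ in $G_n[V_0]$ has at most $\Xi_r=\lambda^r\mathrm e^W$ vertices.

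Let $H$ be the subgraph induced by the good bases, with loops removed. It has no cycle of length at most $T$, including no pair of parallel edges, since such a cycle would give a chord.

**Many nearby pairs.** Choose at least $\sqrt n/3$ disjoint sets $F\subseteq I_0$ of size $\lfloor\sqrt n\rfloor$. Apply Lemma 4.2(b) with $X=F$, and then Lemma 4.3, to each of them. Whp there are at least $cn\lambda^L\mathrm e^{-W}$ pairs of distinct vertices at distance at most $L$ in $G_n[V_0]$.

At most $\rho^{1/2}n\,\Xi_L^2=o(n)$ of these pairs have a shortest path that meets a base that is not good. Hence there is a non-empty $V_*\subseteq V(H)$ in which every vertex has at least $\lambda^L\mathrm e^{-2W}$ members of $V_*$ within $H$-distance $L$.

**States and legs.** A state is a directed edge $(x',x)$ of $H$ that can be continued, without backtracking, by $h$ further steps to a vertex $y\in V_*$. Its position is $x$. States exist, because $\Xi_{h+1}<\lambda^L\mathrm e^{-2W}$.

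Fix a state and such a $y$. For small $\varepsilon$ we have $\Xi_{L-h}\le\frac12\lambda^L\mathrm e^{-2W}$. So at least $\frac12\lambda^L\mathrm e^{-2W}$ vertices $z\in V_*$ satisfy
$$\operatorname{dist}_H(y,z)\le L\qquad\text{and}\qquad\operatorname{dist}_H(x,z)>L-h.$$
The ball of radius $2L$ around $x$ in $H$ is a tree, since $T/L\to\infty$. In this tree, the path from $y$ to such a $z$ avoids $x$. The path from $x$ to $z$ therefore starts towards $y$, and not towards $x'$. Delete its last $h$ edges. The result has length in $[1,L]$, and its last edge is a state.

Each such path arises from at most $\Xi_h$ vertices $z$. Keeping only paths of the most frequent length, we obtain at least
$$\frac{\lambda^L\mathrm e^{-2W}}{2L\,\Xi_h}\ge D:=\big\lceil\lambda^{(1-2\varepsilon)L}\big\rceil$$
distinct paths of equal length. We take $D$ of them as the legs of the state.

**Conclusion.** A route with at most $J$ legs is a non-backtracking walk in $H$ of length at most $T$, so (M1) holds. The legs of a state have equal length, so (M2) holds with $J_0=1$. Since $Jq=\lambda^{o(L)}$ and $(J-1)L=(1-o(1))T$, Proposition 6.3 gives, whp,
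$$\operatorname{cop}(G_n)\ge\Big(\frac D{Jq}\Big)^{J-1}\ge n^{(1-\varepsilon)(1-2\varepsilon)\alpha-o(1)}.\qquad∎$$

*Proof of Theorem 1.1.* The bounds of Sections 5 and 6 hold uniformly over the environments of Lemma 2.2. By Theorem 2.1 and Lemma 2.2, they hold whp for $G_n$. Since $\varepsilon>0$ is arbitrarily small, the theorem follows. ∎
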